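\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wX}{\widetilde{X}}
\begin{document}

\title{A short proof of the factorization theorem for unbounded representations of the fundamental groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Katzarkov's theorem that an unbounded Zariski dense representation of a projective fundamental group, in a simple group of rank $r$ over a local field, virtually factors through a variety of dimension at most $r$. The Lefschetz theorem for several one forms is replaced by one $L^2$ estimate and a volume preserving flow.
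\end{abstract}

\section{Introduction}

Let $X$ be a connected smooth complex projective variety. Let $K$ be a local field, by which we mean a complete discretely valued field with perfect residue field. Its characteristic is arbitrary, and $K=\C((t))$ is allowed. Let $G$ be a connected almost $K$-simple algebraic group of $K$-rank $r$, and let $B$ be its Bruhat--Tits building. The apartments of $B$ are parametrized by isometric charts $\iota:\R^r\to B$.

Representations in $G(K)$ are studied through the following result. It is due to Gromov and Schoen \cite[\S\S 6--7]{GS} when $K$ is locally compact. For the general case see \cite{KS} and \cite[Theorems 1.1 and 1.3]{BDM}.

\begin{theo}\label{harm}
Let $\varrho:\pi_1(X)\to G(K)$ be Zariski dense. There are a locally Lipschitz equivariant map $u:\wX\to B$ from the universal cover and a closed set $\Sigma\subset X$ of real Hausdorff codimension at least two with the following property. Near every point not lying over $\Sigma$ we have $u=\iota\circ u_\iota$, where $\iota$ is a chart and $u_\iota$ is a pluriharmonic map to $\R^r$.
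\end{theo}

Starting from this result, as \cite{K} does, we prove the main theorem of that paper.

\begin{theo}[{\cite[Theorem 1.2]{K}}]\label{main}
Let $\varrho:\pi_1(X)\to G(K)$ be a Zariski dense representation whose image meets the center of $G$ trivially. Then one of the following holds.
\begin{itemize}
\item[{\bf A.}] The image of $\varrho$ is bounded. For locally compact $K$ this means that it lies in a maximal compact subgroup.
\item[{\bf B.}] There are
\begin{itemize}
\item[1)] a finite \'etale cover $X'$ of a blow up of $X$,
\item[2)] a smooth projective variety $Y$ with $1\le\dim Y\le r$,
\item[3)] a morphism $h:X'\to Y$ such that $\varrho|_{\pi_1(X')}$ factors through $h_*:\pi_1(X')\to\pi_1(Y)$.
\end{itemize}
\end{itemize}
\end{theo}

The condition on the center is the standing assumption of \cite{K}.

The forms $\partial u_\iota$ define a holomorphic foliation of codimension at most $r$. The difficulty is to show that its leaves are algebraic. For trees this goes back to Gromov and Schoen \cite{GS} and to Simpson's Lefschetz theorem for the leaves of a one form \cite{Si}. In \cite{K} the Lefschetz theorem is extended to several forms. That argument is written out for two forms and sketched in general. It analyzes the degenerate fibers of a nonproper map, and it uses Simpson's theorem, the theorems of Castelnuovo--de Franchis and Ran, nonproper Stein factorization, and purity of the branch locus.

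The factorization was also obtained by Zuo \cite{Z} and by Jost and Zuo \cite{JZ}, to our knowledge again by way of Lefschetz theorems of Simpson's type. Eyssidieux \cite{E} proved another such Lefschetz theorem. Deng and Yamanoi \cite[Theorem 4.19]{DY} prove the bound by $r$ in characteristic zero, under the added assumption that the monodromy of every subvariety has semisimple Zariski closure. The reduction maps of \cite{E,CDY} contract the subvarieties with bounded monodromy, but their construction does not by itself bound the dimension of the image.

Our proof uses no Lefschetz theorem for leaves, no induction, and no analysis of the singularities of the foliation. It is the same in every rank. If the leaves are not algebraic, they return close to themselves. This forces all square integrable holomorphic first integrals to be constant in one transverse direction. An $L^2$ estimate shows that these first integrals separate the branches of $u$. The flow in that direction therefore never branches, and its trajectories map to mutually asymptotic rays in $B$. Their common endpoint contradicts Zariski density.

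Several ingredients are borrowed. The weights in Lemma \ref{runge} are those of the usual $L^2$ proof of Runge's theorem. The passage from harmonic $(n,q)$-forms to holomorphic forms is due to Enoki \cite{En} and Takegoshi \cite{T}. Napier and Ramachandran \cite{NR} used $L^2$ methods on coverings to construct maps to curves. Lemma \ref{rec} is an elementary form of Molino's principle that nonclosed leaves produce transverse symmetries \cite{Mo}. The spectral covering \cite{K,Z}, Lemma \ref{normal} (compare \cite{Z,CDY}) and Koll\'ar's passage to a finite cover \cite{Ko} are standard, and we include their proofs. What we believe to be new is Theorem \ref{alt} and its use in Theorem \ref{alg}.

Section 2 proves the substitute for the Lefschetz theorem and does not involve buildings. Section 3 collects what is needed about $B$ and $u$. Theorem \ref{main} is proved in section 4.

\section{A substitute for the Lefschetz theorem}

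Let $S$ be a connected smooth projective variety of dimension $n$, with K\"ahler form $\omega$ and fundamental group $\Gamma$. Let $\alpha_1,\dots,\alpha_r$ be holomorphic one forms on $S$, not all zero. Choose a primitive
\[ g:\wS\to\C^r,\qquad dg_j=\alpha_j,\qquad g(\gamma x)=g(x)+p(\gamma), \]
and put $f=\re g$. Throughout this section we assume that
\[ \re p(\Gamma)\ \mbox{\it is a discrete subgroup of}\ \R^r . \]
If $\Gamma_0=\ker(\re p)$, then $f:\wS/\Gamma_0\to\R^r$ is proper.

Let $k$ be the generic rank of $g$ and put $q=n-k$. After renumbering, $\Omega=\alpha_1\wedge\dots\wedge\alpha_k$ is not identically zero, while $\alpha_j\wedge\Omega=0$ for all $j$. On $S$ and on its coverings, a superscript $0$ denotes the complement of the zeros of $\Omega$. There the $\alpha_j$ define a regular foliation. Its leaves in $\wS^0$ are the components of the fibers of the submersion $(g_1,\dots,g_k)$. We use the measure $\mu=|\Omega|^2dV$, which is a constant multiple of $\Omega\wedge\bar\Omega\wedge\omega^q$. For an open ball $O\subset\R^r$, let $2O$ be the concentric ball of twice the radius.

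\begin{theo}\label{alt}
At least one of the following holds.
\begin{itemize}
\item[a)] The $\alpha_j$ are pulled back by a morphism $a:S\to A$ to an abelian variety, with $\dim a(S)=k$.
\item[b)] There are a nonzero $v\in\R^r$ and a smooth $\Gamma$-invariant vector field on $\wS^0$ whose flow $\Phi_t$ has the following properties. Almost every trajectory is defined for all $t\ge0$, and
\[ f(\Phi_tx)=f(x)+tv. \]
For every ball $O$, every component $V$ of $f^{-1}(O)$ and every $t\ge0$, the map $\Phi_t$ sends almost all of $V$ into a single component of $f^{-1}(2O+tv)$.
\end{itemize}
\end{theo}

If $q=0$ the Albanese map gives a), so we assume $q\ge1$.

\begin{defi}
A first integral is a holomorphic function $\psi$ on $\wS^0$ which is constant on the leaves. It is small if, for every $x\in\wS^0$, the set $\psi(\Gamma_0x)$ has countable closure in $\C$.
\end{defi}

For a first integral we have $d\psi=\sum_{j\le k}\psi_j\alpha_j$ with holomorphic $\psi_j$. For $\nu\in\C^k$ we put $\partial_\nu\psi=\sum\nu_j\psi_j$.

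\subsection{Construction of first integrals}

We recall two standard consequences of the Bochner--Kodaira--Nakano identity. Let $(M,\omega)$ be a complete K\"ahler manifold of dimension $n$ and let $\varphi$ be a smooth plurisubharmonic function. Take $L^2$ norms and adjoints with the weight $e^{-\varphi}$. Let $\Theta=[i\partial\db\varphi,\Lambda_\omega]$, a semipositive operator on $(n,s)$-forms.
\begin{itemize}
\item[(L1)] Let $\beta$ be a $\db$-closed $L^2$ form of type $(n,s)$, $s\ge1$. Suppose that $|\langle\beta,\sigma\rangle|^2\le b\,\langle\Theta\sigma,\sigma\rangle$ pointwise for all $\sigma$, where $b\ge0$ and $be^{-\varphi}$ is integrable. Then $\beta=\db\lambda$ with $\|\lambda\|^2\le\int_Mb\,e^{-\varphi}dV$. See \cite[Th\'eor\`eme 4.1]{D}.
\item[(L2)] Let $\theta$ have type $(n-s,0)$. Suppose that $\sigma=\theta\wedge\omega^s$ is $L^2$ and that $\db\sigma=\db^*\sigma=0$. Then $\theta$ is holomorphic and $\langle\Theta\sigma,\sigma\rangle=0$. Indeed, by completeness, the identity gives
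\[ \|\db\sigma\|^2+\|\db^*\sigma\|^2\ \ge\ \|\db{*\sigma}\|^2+\int_M\langle\Theta\sigma,\sigma\rangle e^{-\varphi}dV, \]
and $*\sigma$ is a nonzero constant multiple of $\theta$. See \cite{En,T}.
\end{itemize}
The last fact also shows that $\db^*(\theta\wedge\omega^s)=0$ if and only if $\partial(e^{-\varphi}\theta)=0$.

\begin{lemma}\label{runge}
Let $O$ be a ball, let $U$ be a component of $f^{-1}(2O)\subset\wS$ with stabilizer $\Gamma_U$, and let $M=\wS/\Gamma_U$. There are small $\Gamma_U$-invariant first integrals $\psi^{(m)}$ such that
\[ \int_{M\cap\{f\in O\}}|\psi^{(m)}-1_U|^2\,d\mu\longrightarrow0\qquad(m\to\infty). \]
\end{lemma}
{\bf Proof.} Since $f(U)$ is bounded, $\Gamma_U\subset\Gamma_0$, so $f$ is defined on $M$. Choose $\chi\in C_c^\infty(2O)$ equal to $1$ on $O$, and consider on $M$ the smooth $(n,q)$-form
\[ \eta=1_U\,\chi(f)\,\Omega\wedge\omega^q . \]
It has compact support, because $U/\Gamma_U$ is identified with a component of $\{f\in2O\}$ in $\wS/\Gamma_0$, where $f$ is proper.

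Let $c$ and $\delta$ be the center and the radius of $O$, and take
\[ \varphi=m\,(|f-c|^2-\delta^2). \]
Then $\varphi\le0$ over $O$, and $\varphi\ge0$ on the support of $\db\eta$. We have $i\partial\db\varphi=\frac m2\sum i\alpha_j\wedge\bar\alpha_j$, and therefore
\[ \langle\Theta\sigma,\sigma\rangle=\frac m2\sum_{j=1}^r|I_j\sigma|^2, \]
where $I_j$ is the adjoint of exterior multiplication by $\bar\alpha_j$.

The form $\db\eta$ is a sum of terms $\bar\alpha_j\wedge\eta_j$, with the $\eta_j$ bounded and independent of $m$. So (L1) applies to $\db\eta$, with $b=C/m$ on its support and $b=0$ elsewhere. The solution of $\db\lambda=\db\eta$ of least norm thus satisfies
\[ \|\lambda\|^2\le C'/m. \]
It is orthogonal to $\ker\db$, so $\db^*\lambda=0$. Also $\db^*\eta=0$, because $\partial$ of a function of $f$ is a combination of the $\alpha_j$, and $\alpha_j\wedge\Omega=0$.

Write $\eta-\lambda=\theta\wedge\omega^q$ with $\theta$ of type $(k,0)$. By (L2), $\theta$ is holomorphic and $I_j(\theta\wedge\omega^q)=0$ for all $j$. The last form is a nonzero constant times $\alpha_j\wedge\theta\wedge\omega^{q-1}$, so $\alpha_j\wedge\theta=0$. Hence $\theta=\psi\,\Omega$ with $\psi$ holomorphic on $M^0$. The equation $\partial(e^{-\varphi}\theta)=0$ now reads $d\psi\wedge\Omega=0$. Thus $\psi^{(m)}=\psi$ lifts to a first integral.

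Over $O$ we have $\lambda=(1_U-\psi)\,\Omega\wedge\omega^q$ and $e^{-\varphi}\ge1$. This gives the convergence.

Finally, $\int_M|\psi|^2e^{-\varphi}d\mu<\infty$, and $\varphi$ and $\mu$ are $\Gamma_0$-invariant on $\wS$. Apply the mean value inequality on the translates of a small ball around $x\in\wS^0$. It gives
\[ \sum_{\gamma\in\Gamma_U\backslash\Gamma_0}|\psi(\gamma x)|^2<\infty . \]
So $\psi(\Gamma_0x)$ can accumulate only at $0$, and $\psi$ is small. \hfill$\Box$

\subsection{Recurrence of the leaves}

\begin{lemma}\label{rec}
If case a) of Theorem \ref{alt} fails, there is a nonzero $\nu\in\C^k$ such that $\partial_\nu g$ is constant and $\partial_\nu\psi=0$ for every small first integral $\psi$.
\end{lemma}
{\bf Proof.} Take a foliation box $P\cong T\times\Delta$ in $\wS^0$ which embeds in $S$. Here $T\subset\C^k$ is a ball, $\Delta$ is a polydisc, and the projection to $T$ is $(g_1,\dots,g_k)$. Let $P_z$ be the plaque over $z\in T$, and let $L_z$ be the leaf of $S^0$ containing its image.

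Suppose first that, after shrinking $T$ about its center, the $L_z$ are pairwise distinct. Their union is open, and $L_z\mapsto z$ defines a submersion on it with differential $(\alpha_1,\dots,\alpha_k)$. By Fubini's theorem,
\[ \int_T{\rm vol}(L_z)\,dz\le C\mu(S)<\infty. \]
So almost every $L_z$ has finite volume. Such a leaf meets each relatively compact foliation box in finitely many plaques, and is therefore a closed analytic subset of $S^0$. Bishop's theorem \cite{Bi} says that a pure dimensional analytic set of finite volume, in the complement of an analytic set, has analytic closure. Hence $\overline{L_z}$ is a subvariety of $S$.

The $\alpha_j$ vanish on $\overline{L_z}$. Let $A_0\subset{\rm Alb}(S)$ be the largest abelian subvariety on which they all vanish. Then $a:S\to A={\rm Alb}(S)/A_0$ contracts almost every $L_z$, so $\dim a(S)\le k$. The $\alpha_j$ come from $A$, so equality holds. This is case a).

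We may therefore assume that there are $z_i\ne z_i'$, both tending to the center of $T$, and $\gamma_i\in\Gamma$, such that $\gamma_iP_{z_i}$ and $P_{z_i'}$ lie on one leaf of $\wS^0$. Then $p(\gamma_i)=g(P_{z_i'})-g(P_{z_i})\to0$. By discreteness, $\gamma_i\in\Gamma_0$ for large $i$. Put $\epsilon_i=z_i'-z_i$, and pass to a subsequence such that $\epsilon_i/|\epsilon_i|$ has a limit $\nu$.

A path in a fiber of a submersion can be pushed to the nearby fibers. So $\gamma_iP_z$ and $P_{z+\epsilon_i}$ lie on one leaf for all $z$ near $z_i$. By the identity principle on the convex set $T\cap(T-\epsilon_i)$, every first integral satisfies
\begin{equation}\label{hol}
\psi(P_{z+\epsilon_i})=\psi(\gamma_iP_z)\qquad\mbox{whenever } z,\ z+\epsilon_i\in T .
\end{equation}
For the components of $g$, this says that $g(P_{z+\epsilon_i})-g(P_z)$ is independent of $z$. Dividing by $|\epsilon_i|$ and passing to the limit, we see that $\partial_\nu g$ is constant on $P$.

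Now let $\psi$ be small and let $x\in P_z$. Applying (\ref{hol}) to $\psi,\psi\circ\gamma_i,\psi\circ\gamma_i^2,\dots$ gives
\[ \psi(P_{z+l\epsilon_i})=\psi(\gamma_i^lx)\in\psi(\Gamma_0x) \]
for all integers $l\ge0$ with $z+l\epsilon_i\in T$. For small $t\ge0$, take $l=\lfloor t/|\epsilon_i|\rfloor$ and let $i\to\infty$. We find that $\psi(P_{z+t\nu})$ lies in the closure of $\psi(\Gamma_0x)$. A continuous function of $t$ with countably many values is constant, so $\partial_\nu\psi=0$ on $P$. Both conclusions extend to the connected manifold $\wS^0$ by the identity principle. \hfill$\Box$

\subsection{Proof of Theorem \ref{alt}}

Assume that a) fails, and take $\nu$ from Lemma \ref{rec}. Replacing $\nu$ by $i\nu$ if necessary, we have $v=\re\partial_\nu g\ne0$. Let $\xi$ be the real vector field on $S^0$ which is orthogonal to the leaves and satisfies $\alpha_j(\xi)=\nu_j$ for $j\le k$. Let $\Phi_t$ denote its flow on $S^0$ and on the coverings. Then $f(\Phi_tx)=f(x)+tv$, and every small first integral is constant along the trajectories.

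\medskip\noindent
{\it The flow preserves $\mu$.} The Lie derivatives ${\cal L}_\xi\alpha_j=d(\alpha_j(\xi))$ are zero. The form $\omega(\xi,\cdot)$ vanishes on the leaves, and hence so does its differential ${\cal L}_\xi\omega$. Therefore ${\cal L}_\xi(\Omega\wedge\bar\Omega\wedge\omega^q)=0$.

\medskip\noindent
{\it Almost every trajectory is defined for all $t\ge0$.} Cramer's rule gives $|\xi|\le C/|\Omega|$. Hence $J=\big|\xi\log|\Omega|\big|\le C'/|\Omega|^2$, and so $\int_SJ\,d\mu<\infty$. Let $t(x)$ be the forward lifetime of $x\in S^0$. Since $\Phi_t$ is injective and preserves $\mu$ on its domain,
\[ \int_{S^0}\int_0^{\min(t(x),\,l)}J(\Phi_tx)\,dt\,d\mu(x)\ \le\ l\int_SJ\,d\mu<\infty \]
for every positive integer $l$. For almost every $x$, then, $\log|\Omega|$ is bounded along the trajectory up to time $\min(t(x),l)$. This part of the trajectory stays in a compact subset of $S^0$, and so $t(x)>l$.

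\medskip\noindent
{\it Components are not split.} Fix $O$, $V$ and $t$. Let $U$ be a component of $f^{-1}(2O+tv)$, and apply Lemma \ref{runge} to $O+tv$ and $U$. Since $\psi^{(m)}\circ\Phi_t=\psi^{(m)}$ and $\Phi_t$ preserves $\mu$,
\[ \int_{M\cap\{f\in O\}}|\psi^{(m)}-1_U\circ\Phi_t|^2d\mu\ \le\ \int_{M\cap\{f\in O+tv\}}|\psi^{(m)}-1_U|^2d\mu\ \longrightarrow\ 0 . \]
Thus $1_U\circ\Phi_t$ is a local $L^2$ limit of holomorphic functions on the connected manifold $V\cap\wS^0$. It agrees almost everywhere with a holomorphic function, and its values are $0$ and $1$. So it is almost everywhere constant on $V$. There are countably many $U$, and hence the constant is $1$ for one of them. \hfill$\Box$

\section{Buildings and the spectral covering}

From now on $\varrho$ is as in Theorem \ref{main} and is unbounded, and $u$ is the map of Theorem \ref{harm}.

\subsection{}

We use the following standard facts \cite{BT}. The building $B$ is a complete CAT(0) simplicial complex on which $G(K)$ acts by isometric automorphisms. Stabilizers of points are bounded. The stabilizer of a point at infinity lies in a proper parabolic subgroup.

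Two charts differ on their overlap by an element of the affine Weyl group $W_{\rm aff}$, which acts properly and cocompactly on the Coxeter complex $\R^r$. The charts thus define a continuous {\it type} map $B\to\R^r/W_{\rm aff}$, which is invariant under a subgroup of finite index in $G(K)$. An arbitrary element of $G(K)$ takes charts to charts up to an automorphism of the Coxeter complex. The linear parts of these automorphisms form a finite group $W$.

\begin{lemma}\label{spec}
There are a generically finite surjection $\pi:S\to X$ from a connected smooth projective variety, holomorphic one forms $\alpha_1,\dots,\alpha_r$ on $S$, not all zero, and a primitive $g$ with the following properties. Here $f=\re g$, and $u$ also denotes the pullback of $u$ to $\wS$.
\begin{itemize}
\item[1)] Outside a closed invariant set $R\subset\wS$ of Hausdorff codimension at least two, we have locally $u=\iota\circ f$ for some chart $\iota$.
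\item[2)] The periods of $f$ form a discrete subgroup of $\R^r$.
\item[3)] There are $\delta,d_0>0$ such that, for every ball $O$ of radius $\delta$, the image under $u$ of each component of $f^{-1}(2O)$ has diameter at most $d_0$.
\end{itemize}
\end{lemma}
{\bf Proof.} A closed set of Hausdorff codimension at least two does not disconnect a manifold, and bounded holomorphic functions extend across it \cite{Sh}.

On $X\setminus\Sigma$, the forms $2\partial u_\iota$ are local holomorphic sections of $E=\Omega^1_X\otimes\C^r$, well defined up to $W$. They are bounded because $u$ is Lipschitz. For a local holomorphic section $\ell$ of $E^*$, the coefficients of
\[ Q_\ell(y)=\prod_{w\in W}\big(y-\ell(2w\,\partial u_\iota)\big) \]
therefore extend across $\Sigma$. The equations $Q_\ell(\ell(e))=0$, $e\in E$, define a compact analytic subset of $E$, which is projective by Chow's theorem. Over $X\setminus\Sigma$ it is the union of the graphs of the $2w\,\partial u_\iota$.

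Let $S$ be a resolution of an irreducible component containing the graph of one section $2\partial u_\iota$. The tautological section gives the forms $\alpha_j$. Since $\re(2\partial u_\iota)=du_\iota$, we can choose $g$ so that $u=\iota\circ f$ on some nonempty open subset of $\wS$.

Let $R$ be the preimage of $\Sigma$. Outside a proper analytic subset $\pi$ is a local isomorphism, so $R$ has codimension at least two. The set of points of $\wS\setminus R$ near which 1) holds is open and nonempty. It is also closed. Indeed, on a connected neighborhood of a limit point write $u=\iota\circ u_\iota$. On a smaller open set we have $f=w\circ u_\iota$ for some $w\in W_{\rm aff}$, and by analyticity this holds on the whole neighborhood. This proves 1). The $\alpha_j$ are not all zero, since otherwise $u$ would be constant and $\varrho$ bounded.

By continuity, $u(x)$ and $f(x)$ have the same type for every $x$. So $f(\gamma x)$ lies in the discrete set $W_{\rm aff}f(x)$ for all $\gamma$ in a subgroup of finite index of $\pi_1(S)$. This proves 2).

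Choose $\delta$ so that each ball of radius $2\delta$ in $\R^r$ lies in the open star of a vertex. Then $u$ maps $f^{-1}(2O)$ into the union of the open stars of the vertices of $B$ of one type. These stars are open, pairwise disjoint and of uniformly bounded diameter. This proves 3). \hfill$\Box$

\subsection{}

\begin{lemma}\label{normal}
If $N$ is a normal subgroup of $\pi_1(X)$ and $\varrho(N)$ is bounded, then $\varrho(N)=1$.
\end{lemma}
{\bf Proof.} The Zariski closure of $\varrho(N)$ is a normal $K$-subgroup of $G$, so it is central or equal to $G$. In the first case $\varrho(N)=1$ by hypothesis.

In the second case, choose over a finite extension $K'$ of $K$ an absolutely irreducible representation $V$ of $G$ such that $G\to PGL(V)$ has finite kernel. By Burnside's theorem $\varrho(N)$ spans ${\rm End}(V)$. Being bounded, it generates a lattice in ${\rm End}(V)$ over the valuation ring of $K'$. Conjugation by $\varrho(\pi_1(X))$ preserves this lattice, so the image of $\pi_1(X)$ in $PGL(V)$ is bounded. The morphism $G\to PGL(V)$ is finite, so $\varrho$ is bounded. This is a contradiction. \hfill$\Box$

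\section{Proof of the main theorem}

\subsection{}

Let $S$ be as in Lemma \ref{spec} and let $k$ be the generic rank of $g$. Thus $1\le k\le r$.

\begin{theo}\label{alg}
The $\alpha_j$ are pulled back by a morphism $a:S\to A$ to an abelian variety, with $\dim a(S)=k$.
\end{theo}
{\bf Proof.} By Lemma \ref{spec}, 2), Theorem \ref{alt} applies. Suppose that its case b) holds.

The points whose trajectory meets $R$ form a smooth image of a subset of $R\times\R$, and hence a null set. So for almost every $x$, the path $t\mapsto u(\Phi_tx)$ is defined for all $t\ge0$ and is locally of the form $\iota(f(x)+tv)$. A local geodesic in a CAT(0) space is a geodesic. The path is therefore a ray of speed $|v|$. Its endpoint at infinity $\zeta(x)$ satisfies $\zeta(\gamma x)=\varrho(\gamma)\zeta(x)$.

Let $O$ be a ball of radius $\delta$ and let $V$ be a component of $f^{-1}(O)$. By b) and Lemma \ref{spec}, 3), for all $x,y$ in $V$ outside a null set we have
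\[ d\big(u(\Phi_tx),u(\Phi_ty)\big)\le d_0\qquad\mbox{for } t=1,2,3,\dots \]
So $\zeta$ is almost everywhere constant on $V$. The sets $V$ form an open cover of the connected manifold $\wS$. Hence $\zeta$ is almost everywhere constant on $\wS$, and its value is fixed by $\varrho(\pi_1(S))$.

The image of $\pi_1(S)$ in $\pi_1(X)$ has finite index, so $\varrho(\pi_1(S))$ is Zariski dense. It cannot lie in a proper parabolic subgroup. This contradiction leaves case a). \hfill$\Box$

\subsection{}

We now deduce Theorem \ref{main}.

\medskip\noindent
{\it The fibration.} Let $F\subset\C(X)$ be the field of rational functions whose differential vanishes generically on $\ker\partial u_\iota$. It is algebraically closed in $\C(X)$ and has transcendence degree at most $k$. Regard a rational function on $a(S)$ as a multivalued function on $X$. By Lemma \ref{spec}, 1), each of its branches is constant along $\ker\partial u_\iota$, so their elementary symmetric functions lie in $F$. Theorem \ref{alg} now shows that $F$ has transcendence degree exactly $k$.

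By resolution of singularities there are a smooth blow up $X_0$ of $X$, a smooth projective model $Y_0$ of $F$, and a surjective morphism $h_0:X_0\to Y_0$ with connected fibers, smooth outside a simple normal crossing divisor $D\subset Y_0$. Put $Y_0^*=Y_0\setminus D$ and $X_0^*=h_0^{-1}(Y_0^*)$. For a fiber $Z$ over $Y_0^*$ we have an exact sequence
\[ \pi_1(Z)\longrightarrow\pi_1(X_0^*)\longrightarrow\pi_1(Y_0^*)\longrightarrow1 . \]
Since $\pi_1(X_0^*)$ surjects onto $\pi_1(X_0)=\pi_1(X)$, the image $N$ of $\pi_1(Z)$ in $\pi_1(X)$ is normal.

The map $u$ is locally Lipschitz, and its derivative along the fibers vanishes almost everywhere. So $u$ is constant on each connected lift of a fiber over $Y_0^*$. Thus $\varrho(N)$ fixes a point of $B$, and $\varrho(N)=1$ by Lemma \ref{normal}. We obtain $\varrho':\pi_1(Y_0^*)\to G(K)$ such that $\varrho=\varrho'\circ h_{0*}$ on $\pi_1(X_0^*)$.

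\medskip\noindent
{\it The finite cover.} Take a point of $X_0$ over a smooth point of $D$, and a small disc meeting $h_0^{-1}(D)$ only at that point. Its boundary is trivial in $\pi_1(X_0)$ and maps to a positive power of a meridian of $D$. So $\varrho'$ has finite order on every meridian.

Cover $Y_0$ by finitely many polydiscs $\Delta_i$ in which $D$ is a union of coordinate hyperplanes. The groups $\varrho'(\pi_1(\Delta_i\setminus D))$ are generated by finitely many commuting elements of finite order, so they are finite. By Malcev's theorem, a finitely generated linear group is residually finite. Hence $\varrho(\pi_1(X))$ has a normal subgroup $H$ of finite index which meets all these groups trivially.

Let $Y^*\to Y_0^*$ be the finite cover defined by $\varrho'^{-1}(H)$. Let $Y$ be a smooth projective compactification of $Y^*$ which maps to $Y_0$. The kernel of the surjection $\pi_1(Y^*)\to\pi_1(Y)$ is normally generated by small loops around the boundary divisors. Such a loop projects into some $\Delta_i\setminus D$. Its image under $\varrho'$ lies in $H$, and is therefore trivial. So $\varrho'|_{\pi_1(Y^*)}$ factors through $\pi_1(Y)$.

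Let $X'\to X_0$ be the finite \'etale Galois cover defined by $\varrho^{-1}(H)$. Then $h_0$ lifts to a rational map $h$ from $X'$ to $Y$, regular over $X_0^*$. The product of the Galois translates of its base ideal descends to $X_0$. Replace $X_0$ by a smooth blow up, unchanged over $X_0^*$, on which this product is invertible, and replace $X'$ by its pullback. Now $h$ is a morphism.

The equality $\varrho=\varrho'\circ h_*$ holds on the fundamental group of the preimage of $X_0^*$ in $X'$. That group surjects onto $\pi_1(X')$, so the equality holds on $\pi_1(X')$. Since $\dim Y=k$, this proves Theorem \ref{main}. \hfill$\Box$

\medskip

Recall that $\varrho$ is {\it big} if it has infinite image on the fundamental group of the normalization of every positive dimensional subvariety through a very general point.

\begin{corr}
If $\varrho$ as in Theorem \ref{main} is unbounded and big, then the forms $\partial u_\iota$ have generic rank $\dim X$. In particular $\dim X\le r$.
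\end{corr}
{\bf Proof.} The general fiber of $h_0$ has trivial monodromy, so it is a point. \hfill$\Box$

\section{Final remarks}

The proof identifies $\dim Y$ with the generic rank of $\partial u_\iota$. In Theorem \ref{alg}, Zariski density serves only to exclude a point at infinity fixed by a subgroup of finite index. Simplicity of $G$ and the condition on the center enter only through Lemma \ref{normal}.

The discreteness of the valuation is essential to the method. It gives the form $\eta$ of Lemma \ref{runge} compact support, and it places the elements $\gamma_i$ of Lemma \ref{rec} in $\Gamma_0$. We make no claim about nondiscrete valuations, or about the quasiprojective variant in \cite[\S5]{K}.

\end{document}
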